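\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\ZZ{\mathbb Z\big[\tfrac12\big]}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\LL{\mathbb L}
\newcommand\VV{\mathbb V}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\fC{\mathfrak C}
\newcommand\sS{\mathsf S}
\newcommand\vir{\mathrm{vir}}
\newcommand\vd{\mathrm{vd}}
\newcommand\td{\mathrm{td}}
\newcommand\ch{\mathrm{ch}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\Ohat{\widehat\cO^{\,\vir}_M}
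\newcommand\Gy{\sqrt{0^{\,!}_E}}
\newcommand\To{\longrightarrow}
\newcommand\rt[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\im{im}
\DeclareMathOperator\str{str}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}

\begin{document}

\title[Virtual cycles via maximal isotropics]{Virtual cycles for Calabi-Yau 4-folds\\ via maximal isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Thomas gave moduli spaces of stable sheaves on Calabi-Yau 4-folds an algebraic virtual cycle and a twisted virtual structure sheaf. We give a short proof of their theorem that these are well defined, independent of choices, deformation invariant and related by Riemann-Roch.

Serre duality alone forces the support of the obstruction cone to be isotropic. The class of the cone is then swept out by maximal isotropic subspaces of the groups $\Ext^2(F,F)$, and the virtual class counts these with signs.

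Chow groups and $K$-theory are treated together, without derived geometry or cosection localisation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a smooth complex projective 4-fold $X$ with a nowhere vanishing holomorphic 4-form $\Omega$, and a projective moduli space $M$ of Gieseker stable sheaves $F$ on $X$ with given Chern character. Its virtual tangent bundle is
$$
T^{\vir}_M|_F\ =\ \Ext^1(F,F)-\Ext^2(F,F)+\Ext^3(F,F),\qquad \vd\,:=\,\rk T^\vir_M.
$$
The third term rules out the virtual cycle of \cite{BF}. But Serre duality makes it dual to the first, and puts a nondegenerate quadratic form on the second. Oh and Thomas \cite{OT} used this symmetry to define a virtual cycle of dimension $\frac12\vd$, an algebraic counterpart of that of Borisov-Joyce \cite{BJ}. This paper gives a simpler proof of their theorem.

When $\vd$ is odd the classes are zero by definition, so we take it to be even. We also fix an orientation, in the sense of Section \ref{obs}. Its existence is a separate topological problem \cite{CGJ,JU}.

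\subsection*{Formal picture}
One can represent $T^\vir_M$ by a self-dual complex of vector bundles
\begin{equation}\label{sd}
E^\bullet\ =\ \big\{T\rt aE\rt{a^*}T^*\big\},
\end{equation}
where $E\cong E^*$ is oriented and carries a quadratic form $q$. The obstruction theory gives a cone $C\subset E$. If $C$ lies in a maximal isotropic subbundle $\Lambda\subset E$, the virtual cycle is its intersection with the zero section of $\Lambda$, times a sign $\sigma(\Lambda)$ fixed by the orientation. The problem is that there is usually no such $\Lambda$.

\subsection*{Oh-Thomas}
In \cite{OT} the cone is shown to be isotropic by means of shifted symplectic structures \cite{PTVV} and their Darboux theorems \cite{BBBJ,BG,BBJ}. The square root Euler class of Edidin-Graham \cite{EG} is then localised, using a flag bundle and the cosection localisation of \cite{KL}, to give an operator $\Gy$ on isotropic cones. Different complexes \eqref{sd} are compared through a Whitney sum formula, a formula for isotropic reduction $K^\perp/K$, and a deformation argument. These steps are then repeated in $K$-theory.

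Kiem-Park \cite{KP} replaced cosection localisation by a blow up, and Park \cite{P1,P2} built a relative theory on this. Kuhn \cite{Ku} and Choa-Oh \cite{CO} obtain the $K$-theory class from spinors. These treatments still rely on isotropic reduction, and they either assume isotropy or take it from derived symplectic geometry.

\subsection*{Maximal isotropics}
Our proof rests on two observations. The first is that only the \emph{support} of $C$ needs to be isotropic, and that this follows from duality. Modulo $\im a$, any point of $C$ is the value at $t=0$ of a section $u$ of $E$ over some $\Spec\C[t]/(t^k)$, with $a^*u=0$ and $kt^{k-1}u\in\im a$. Pairing these gives $kt^{k-1}q(u,u)=0$, so $u(0)$ is isotropic.

The second is that we can use all maximal isotropics at once. Pairs
$$
\big(F\in M,\ \text{a maximal isotropic subspace of }\Ext^2(F,F)\big)
$$
form a projective scheme $\rho\colon G\to M$ which does not depend on \eqref{sd}. Its points are the maximal isotropics $\Lambda\subset E|_F$ containing $\im a$. A cycle $b$ on $G$ sweeps out a cycle $\Phi(b)$ in $E$. Any isotropic subspace extends to a maximal one after adjoining square roots, so once 2 is inverted we can solve $[C]=\Phi(b)$. For any solution,
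\begin{equation}\label{slogan}
[M]^\vir\ =\ \rho_*(\sigma\,b).
\end{equation}
The same holds in $K$-theory, with a twist by $\sqrt{\det(\Lambda-T)}$. Independence of choices, compatibility with specialisation and Riemann-Roch can all be read off from \eqref{slogan}. We need no Whitney sum or reduction formula. In families, isotropy takes one further Chern-Weil computation.

\subsection*{Results}
The following is the main theorem of \cite{OT}. The operators $\Gy$ and $\sqrt{0_E^*}$ are constructed in Section \ref{gysin} and agree with those of \cite{OT}.

\begin{Thm*}
Self-dual representatives \eqref{sd} exist, and $C$ is supported on the quadric $\{q=0\}\subset E$. The classes
\begin{align*}
[M]^\vir\ &:=\ \Gy\,[C]\ \in\ A_{\frac12\vd}\big(M,\ZZ\big),\\
\Ohat\ &:=\ \sqrt{0_E^*}\,[\cO_C]\cdot\sqrt{\det T^*}\ \in\ K_0\big(M,\ZZ\big)
\end{align*}
do not depend on the representative, and are deformation invariant. With rational coefficients,
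$$
\tau_M\big(\Ohat\big)\,=\,\sqrt\td\big(T^\vir_M\big)\cap[M]^\vir,\qquad\text{so}\quad
\chi\big(\Ohat\big)\,=\int_{[M]^\vir}\sqrt\td\big(T^\vir_M\big).
$$
\end{Thm*}

It is proved in Propositions \ref{form}, \ref{iso} and \ref{indep} and Theorems \ref{defo} and \ref{RR}. We do not reprove the scheme-theoretic isotropy of $C$, which the theorem does not need. Nor do we discuss the separate torus localisation theorem of \cite{OT}.

\medskip\noindent\textbf{Sources.}
No result of \cite{OT} is assumed, but several of its ideas are reused. These are the binomial square root in $K$-theory, the normal form and its orientation, and the compactification in Theorem \ref{gy}. There a formula which Oh-Thomas derive becomes our definition. Proposition \ref{reliso} is a formal version of the gauge-theoretic identity in their Appendix A. The role of the Hodge condition in families was found in \cite{BKP,P2}.

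Testing a cone on curvilinear schemes comes from \cite{BF,KL}, and Kiem-Park \cite{KP} already work on the reduced cone. Qu \cite{Qu} points out that its isotropy is a question about curvilinear obstructions. Spinors are used for square root Euler classes in \cite{PV,Ku,KR,CO}, and \eqref{cliff} is the classical relation between the signature and Dirac symbols \cite{AS}. What we have not seen elsewhere is the deduction of isotropy from duality alone, which was left open in \cite[Section 4.1]{OT}, and the approach through \eqref{slogan}.

\medskip\noindent\textbf{Notation.}
Schemes are quasi-projective over $\C$. Rank 0 classes in $K^0(Y)$ are nilpotent, so any class of rank $2^n$ is a unit in $K^0(Y)\big[\frac12\big]$. The binomial series for $\sqrt{1+x}$ has coefficients in $\ZZ$, so any class of rank $4^n$ has a square root of rank $2^n$. It is unique, because the sum of two such roots is a unit. Hence it is multiplicative and commutes with pullback.

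Sections \ref{orth}--\ref{moduli} may be read with either column of the following table.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
H(Y)&A_*\big(Y,\ZZ\big)&K_0\big(Y,\ZZ\big)\\ \hline
{[Y]}&\text{fundamental cycle}&[\cO_Y]\\
e(V)&c_{\rk V}(V)&\sum_j(-1)^j\wedge^j\!V^*\\
\delta(V)&1&\sqrt{\det V}
\end{array}
$$
In the second reading $\Gy$ and $[M]^\vir$ stand for $\sqrt{0^*_E}$ and $\Ohat$.

Both theories have proper pushforwards, flat pullbacks, refined Gysin maps and excision sequences, with the usual compatibilities \cite{F,AP}. In both, $H(Y_{\mathrm{red}})=H(Y)$. Pullback along an affine bundle, meaning a torsor under a vector bundle, is an isomorphism \cite[Corollary 2.5.7]{Kr2}, \cite[Theorem 5.4.17]{CG}. We often omit pullbacks of bundles and pushforwards by closed embeddings.

\section{Orthogonal bundles}\label{orth}

\subsection{Signs}
Let $E$ be a bundle of rank $2n$ on $Y$ with a nondegenerate symmetric form $q$, which we use to identify $E$ with $E^*$. An \emph{orientation} is a trivialisation $o$ of $\det E$ equal, \'etale locally, to $\pm e_1\wedge\dots\wedge e_{2n}$ for an orthonormal frame.

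A maximal isotropic subspace $\Lambda$ of a fibre is spanned by the vectors $e_{2j-1}-ie_{2j}$ for some orthonormal basis. Its \emph{sign} $\sigma(\Lambda)=\pm1$ is defined by
$$
o\ =\ \sigma(\Lambda)\,e_1\wedge\dots\wedge e_{2n}.
$$
This is the sign written $(-1)^{|\Lambda|}$ in \cite{OT}. It is locally constant in families and multiplicative in orthogonal sums. Given an isotropic line subbundle $\ell\subset E$, we orient $\ell^\perp/\ell$ so that $\sigma(\Lambda/\ell)=\sigma(\Lambda)$ whenever $\ell\subset\Lambda$.

\subsection{Square root Euler classes}

\begin{Prop}\label{euler}
Oriented orthogonal bundles of even rank have a characteristic class $\sqrt e\,(E)$, acting on $H$, which changes sign with the orientation. For any maximal isotropic subbundle $\Lambda\subset E$,
\begin{equation}\label{EG}
\sqrt e\,(E)\ =\ \sigma(\Lambda)\,\delta(\Lambda)\,e(\Lambda).
\end{equation}
\end{Prop}

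\begin{proof}
In Chow cohomology with $\ZZ$ coefficients this is the theorem of Edidin-Graham \cite[Theorems 1(c) and 3]{EG}.

In $K$-theory let $\Cl$ be the bundle of Clifford algebras of $E$, with relations $u^2=q(u,u)$. Under the inclusion $\det E\subset\Cl$, the section $\omega:=i^no$ has square 1 and anticommutes with $E$. Let $\Cl^\pm$ be the eigenbundles of left multiplication by $\omega$, and set
\begin{equation}\label{cliff}
\sqrt e\,(E)\ :=\ \frac{[\Cl^+]-[\Cl^-]}{\sqrt{[\Cl]}}\ \in\ K^0(Y)\big[\tfrac12\big].
\end{equation}
Given $\Lambda$ we have the spinor module $\sS:=\Cl/(\Cl\cdot\Lambda)$, and $\Cl\cong\sS\otimes\sS^*$. Filtering $\sS$ by word length gives the graded pieces $\wedge^j(E/\Lambda)=\wedge^j\Lambda^*$. Now $\omega$ acts on $1\in\sS$ by $\sigma(\Lambda)$, and so on the $j$th piece by $(-1)^j\sigma(\Lambda)$. Also $[\sS^*]=[\sS]\det\Lambda$. Therefore
$$
[\Cl^+]-[\Cl^-]\,=\,\sigma(\Lambda)\,e(\Lambda)\,[\sS]\det\Lambda,\qquad \sqrt{[\Cl]}\,=\,[\sS]\sqrt{\det\Lambda}.
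$$
Dividing gives \eqref{EG}.
\end{proof}

\section{Square root Gysin map}\label{gysin}
Fix an oriented orthogonal bundle $E$ of rank $2n$ on $Y$, and let $Q_E\subset E$ be its cone of isotropic vectors. A projective map $\rho\colon G\to Y$ and a maximal isotropic subbundle $\Lambda\subset\rho^*E$ give maps
\begin{equation}\label{Phi}
G\xleftarrow{\ p\ }\Lambda\rt\nu Q_E,\qquad \Phi\,:=\,\nu_*\,p^*,
\end{equation}
with $\nu$ proper. Write $\sigma\colon G\to\{\pm1\}$ for the sign of $\Lambda$.

\subsection{Sweeping out the quadric}
Suppose $E$ is the middle term of a self-dual complex \eqref{sd}, so $a^*a=0$. Define reduced closed subschemes of $Q_E$ and of the Grassmannian bundle of $E$ by
\begin{equation}\label{QG}
\begin{aligned}
Q\ &:=\ \big\{u\in E\ \colon\ a^*u=0,\ q(u,u)=0\big\},\\
G\ &:=\ \big\{(y,\Lambda)\ \colon\ \im a_y\subset\Lambda\subset E_y,\ \Lambda\text{ maximal isotropic}\big\}.
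\end{aligned}
\end{equation}
Use the tautological bundle $\Lambda$ on this $G$ in \eqref{Phi}. Since $\Lambda=\Lambda^\perp\subset\ker a^*$, the map $\nu$ lands in $Q$.

\begin{Lemma}\label{sweep}
The map $\Phi\colon H(G)\to H(Q)$ is onto.
\end{Lemma}

\begin{proof}
As $p^*$ is an isomorphism, we must show that $\nu_*$ is onto. The group $H(Q)$ is generated by the classes of subvarieties $W$. The generic point of $W$ is a vector $u\in E\otimes L$, where $L=\C(W)$, and the subspace $U:=\im a+Lu$ is isotropic.

If $\dim U<n$ then $U^\perp/U$ has dimension at least 2. So after at most a quadratic extension of $L$ it contains an isotropic line, which enlarges $U$. Repeating this, $u$ lifts to a point of $\Lambda$ over an extension of $L$ whose degree is a power of 2. The closure $W'\subset\Lambda$ of this point has some degree $2^j$ over $W$. Thus $\nu_*[W']-2^j[W]$ is supported in smaller dimension, and we conclude by induction on $\dim W$.
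\end{proof}

\subsection{The operator}

\begin{Thm}\label{gy}
There is a unique homomorphism $\Gy\colon H(Q_E)\to H(Y)$ such that, for every family \eqref{Phi} and every $b\in H(G)$,
\begin{equation}\label{key}
\Gy\ \Phi(b)\ =\ \rho_*\big(\sigma\,\delta(\Lambda)\,b\big).
\end{equation}
On Chow groups it lowers dimension by $n$.
\end{Thm}

\begin{proof}
Uniqueness is Lemma \ref{sweep} with $T=0$. For existence, let
$$
\overline\pi\ \colon\ \overline Q\,:=\,\big\{[u:x]\in\PP(E\oplus\cO)\ \colon\ q(u,u)=0\big\}\To Y
$$
be the projective completion of $Q_E$. Give $E\oplus\cO\oplus\cO$ the quadratic form $q(u,u)+xy$, orienting $\cO\oplus\cO$ so that $\cO\oplus0$ is positive. The tautological line bundle $\ell\subset E\oplus\cO\oplus0$ on $\overline Q$ is isotropic, so $\overline E:=\ell^\perp/\ell$ is an oriented orthogonal bundle of rank $2n$. Given $\alpha\in H(Q_E)$, extend it to $\overline\alpha\in H(\overline Q)$ and set
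\begin{equation}\label{defgy}
\Gy\,\alpha\ :=\ \overline\pi_*\big(\sqrt e\,(\overline E)\,\overline\alpha\big).
\end{equation}
On the boundary $\{x=0\}$ we have $\ell\subset E$, so $\cO\oplus\cO$ is an orthogonal summand of $\overline E$. Swapping its two factors reverses the orientation. Hence $\sqrt e\,(\overline E)$ equals its negative there, and so vanishes there. By excision, \eqref{defgy} is independent of $\overline\alpha$.

To prove \eqref{key}, extend $p$ and $\nu$ to maps $\overline p$ and $\overline\nu$ on $\PP(\Lambda\oplus\cO)$, and take $\overline\alpha=\overline\nu_*\overline p^*b$. The bundle $\overline\nu^*\overline E$ has the maximal isotropic $\overline\Lambda:=(\Lambda\oplus\cO)/\ell$, of sign $\sigma$. The section $(0,1)$ of $\overline\Lambda$ is regular and cuts out the zero section $z\colon G\to\PP(\Lambda\oplus\cO)$, along which $\overline\Lambda=\Lambda$. So by \eqref{EG},
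$$
\sqrt e\,(\overline\nu^*\overline E)\,\overline p^*b\ =\ \sigma\,\delta(\overline\Lambda)\,e(\overline\Lambda)\,\overline p^*b\ =\ z_*\big(\sigma\,\delta(\Lambda)\,b\big).
$$
Now push forward to $Y$, using $\overline\pi\circ\overline\nu\circ z=\rho$.
\end{proof}

Taking $G=Y$ shows that $\Gy=\sigma\,\delta(\Lambda)\,0^{\,!}_\Lambda$ on cones lying in a maximal isotropic subbundle $\Lambda\subset E$.

\begin{Rmk}
The operators of Oh-Thomas also satisfy \eqref{defgy}, by \cite[Lemma 3.4 and Section 5.2]{OT}. So they agree with ours, as do the resulting virtual classes. This comparison is not used below.
\end{Rmk}

\section{Moduli of sheaves via maximal isotropics}\label{moduli}

\subsection{Obstruction theory}\label{obs}
Let $\cE$ be a twisted universal sheaf on $X\times M$, let $\mathrm{pr}$ be the projection to $M$, and put
$$
\VV\,:=\,\tau^{[-1,1]}\big(R\,\mathrm{pr}_*R\mathcal Hom(\cE,\cE)[2]\big),\qquad\EE\,:=\,\VV^\vee[1].
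$$
We start from the following standard data.
\begin{itemize}
\item The complex $\VV$ is perfect of amplitude $[-1,1]$, and Serre duality is a symmetric isomorphism $\theta\colon\VV\to\VV^\vee$ in $D(M)$.
\item The Atiyah class gives an obstruction theory $\phi\colon\EE\to\LL_M$ \cite[Section 4]{HT}. That is, $\LL_M$ is the truncated cotangent complex, $h^0(\phi)$ is an isomorphism and $h^{-1}(\phi)$ is onto.
\end{itemize}
At a closed point $x=[F]$ we write $V_x:=h^0(\VV|_x)=\Ext^2(F,F)$. This is an orthogonal vector space.

\subsection*{Normal forms}
Call a complex of vector bundles in degrees $-1,0,1$ \emph{short}. A \emph{normal form} is a short self-dual complex \eqref{sd} with an isomorphism $E^\bullet\cong\VV$ in $D(M)$ respecting the pairings. We dualise short complexes by transposing, absorbing Koszul signs into the pairing between degrees $\pm1$.

\begin{Lemma}\label{roof}
Any isomorphism $A_1\cong A_2$ in $D(M)$ of short complexes can be written $f_2f_1^{-1}$, where $A$ is short and $f_i\colon A\to A_i$ are termwise surjective quasi-isomorphisms.
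\end{Lemma}

\begin{proof}
As $M$ is quasi-projective, the isomorphism is a roof whose apex is a complex of bundles in degrees $\le1$. Replace the apex by its truncation $\tau^{\ge-1}$, which is short because it has amplitude $[-1,1]$. For $j=-1,0$ and $i=1,2$ add the contractible complex $\{A^j_i=A^j_i\}$ in degrees $j,j+1$, mapping to $A_i$ by $(1,d)$ and to the other complex by zero. Now each $f_i$ is onto in degrees $-1,0$ and on $h^1$, so also in degree 1.
\end{proof}

\begin{Prop}\label{form}
Normal forms exist.
\end{Prop}

\begin{proof}
We follow the construction in \cite[Proposition 4.1]{OT}. Represent $\VV$ by a short complex $A_1$ and apply Lemma \ref{roof} to $\theta\colon A_1\cong A_1^\vee$. Then $f_1^\vee f_2\colon A\to A^\vee$ is a chain map representing $\theta$. After averaging with its transpose, it has components $(\theta_{-1},\theta_0,\theta_{-1}^*)$ with $\theta_0$ symmetric. Set $T:=(A^1)^*$. The mapping cone is the exact sequence of bundles
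$$
0\to A^{-1}\xrightarrow{(d,\,-\theta_{-1})}A^0\oplus T\xrightarrow{\left(\begin{smallmatrix}\theta_0&d^*\\ d&0\end{smallmatrix}\right)}(A^0\oplus T)^*\To(A^{-1})^*\to0.
$$
So the symmetric matrix descends to a nondegenerate form on the bundle $E:=(A^0\oplus T)/A^{-1}$. The map $a(v):=[0,v]$ has adjoint $a^*[w,v]=dw$, giving a self-dual complex $E^\bullet$.

The chain map $A\to E^\bullet$ with components $\theta_{-1}$, $w\mapsto[w,0]$ and the identity respects the pairings. It is a quasi-isomorphism by the exact sequence defining $E$.
\end{proof}

\subsection*{Orientations}
We use the determinant conventions of \cite{KM,OT}. The pairing $\theta$ trivialises $(\det\VV)^{\otimes2}$, and an orientation of $\VV$ is a trivialisation of $\det\VV\cong\det\EE$ with square $(-1)^{\vd/2}$. A normal form gives
$$
\det\VV\ \cong\ \det E\otimes\det(T\oplus T^*)^{-1},
$$
compatibly with pairings and orthogonal sums. Orient $T\oplus T^*$ so that $T$ is positive. Then orienting $\VV$ is the same as orienting $E$. This rule is normalised so that the trivial orientation of an acyclic complex
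\begin{equation}\label{acyc}
K\To K\oplus K^*\To K^*
\end{equation}
makes $K$ positive in the middle term.\footnote{No sign needs to be computed here. Under any convention, multiplicativity gives $K$ the sign $\varepsilon^{\rk K}$ for a universal $\varepsilon=\pm1$. Giving $T$ the sign $\varepsilon^{\rk T}$ then achieves the normalisation.}

Given a normal form, define $Q$ and $G$ by \eqref{QG}. Since $V_x=\ker a_x^*/\im a_x$, the points of $G$ over $x$ correspond to the maximal isotropics $\Lambda/\im a_x$ of $V_x$.

\begin{Lemma}\label{sign}
For $(x,\Lambda)\in G$, the sign $\sigma(\Lambda)$ depends only on the subspace $\Lambda/\im a_x\subset V_x$, and not on the normal form.
\end{Lemma}

\begin{proof}
Let $K:=\im a_x$. Choose a complement to $\ker a_x$ in $T_x$ and an isotropic complement to $K^\perp$ in $E_x$. These split $E^\bullet|_x$ orthogonally into \eqref{acyc} and the cohomology of $\VV|_x$. The latter, with zero differentials, is a canonical normal form of $\VV|_x$, so it orients $V_x$ canonically. By the normalisation, $\Lambda=K\oplus\Lambda/K$ has the same sign as $\Lambda/K\subset V_x$.
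\end{proof}

\subsection{Virtual cycle}\label{vc}
For any short complex $A$ representing $\VV$, let $Z_A\subset A^0$ be the zero scheme of $d\colon A^0\to A^1$. By \cite[Proposition 2.6, Theorem 4.5]{BF}, $\phi$ embeds the intrinsic normal cone as a closed substack
$$
\fC\ \subset\ h^1/h^0(\EE^\vee)\ =\ [Z_A/A^{-1}].
$$
Let $C_A\subset Z_A$ be its preimage. For a normal form this is the cone $C\subset E$ of \cite{OT}. It has pure dimension $\rk T$ and lies in $\{a^*=0\}$.

To describe $C$, embed $M$ in a smooth variety $P$ with ideal $I$ and normal cone $N$. Then $[N/T_P]=\fC=[C/T]$, so we have affine bundles
\begin{equation}\label{torsors}
N\ \longleftarrow\ N\times_\fC C\ \To\ C,
\end{equation}
torsors under $T$ and $T_P$ respectively. Over an affine open subset of $M$, the morphism $\phi$ is a chain map from $\{T\to E\to T^*\}$ to $\{I/I^2\to\Omega_P|_M\}$. Its middle component induces $\phi^*\colon N\to E$, and the points of $C$ are the vectors $\phi^*z+av$ with $z\in N$ and $v\in T$.

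We also use the deformation to the normal cone,
$$
D\ :=\ \Spec\,\cO_P\big[\lambda,\lambda^{-1}I\big].
$$
It is flat over the $\lambda$-line, with fibre $N$ over $0$ and $P$ elsewhere.

\begin{Prop}\label{iso}
The cone $C$ is supported on $Q$.
\end{Prop}

\begin{proof}
Work on an affine open set as above. Since $\im a$ is orthogonal to $\ker a^*$, it suffices to show that $\phi^*z$ is isotropic for each closed point $z\in N$.

Take a smooth curve mapping to $D$, passing through $z$ and not contained in $N$. Choose an analytic coordinate $t$ on it at $z$ so that $\lambda=t^k$. Its projection $\gamma$ to $P$ satisfies $\gamma^*I\subset(t^k)$, so it maps $S:=\Spec\C[t]/(t^k)$ to $M$. The point $z$ is the functional $f\mapsto(t^{-k}\gamma^*f)|_{t=0}$ on $I/I^2$. Define $u\in\Gamma(E|_S)$ by letting $q(u,\,\cdot\,)$ be the composition
\begin{equation}\label{u}
E|_S\rt\phi(I/I^2)|_S\rt{\gamma^*}(t^k)/(t^{2k})\ \cong\ \cO_S.
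\end{equation}
Then $u(0)=\phi^*z$. Similarly $T^*|_S\to\Omega_P|_S\to\cO_S\,dt$ defines $v\in\Gamma(T|_S)$. Both $\phi$ and $\gamma^*$ are chain maps, and $d(t^k)=kt^{k-1}dt$, so we get a commutative diagram
$$
\begin{CD}
T|_S@>a>>E|_S@>a^*>>T^*|_S\\
@VVV@VVq(u,\,\cdot\,)V@VVvV\\
0@>>>\cO_S@>kt^{k-1}>>\cO_S.
\end{CD}
$$
The left square says that $a^*u=0$. Evaluating the right square on $u$ then gives $kt^{k-1}q(u,u)=0$ in $\C[t]/(t^k)$. Hence $q(u,u)$ vanishes at $t=0$.
\end{proof}

Since $H(C)=H(C_{\mathrm{red}})$, the scheme $C$ therefore has a class $[C]\in H(Q)$.

\begin{Def}\label{vdef}
Set $[M]^\vir:=\delta(T^*)\,\Gy\,[C]\in H(M)$.
\end{Def}

In Chow groups this has dimension $\rk T-\frac12\rk E=\frac12\vd$. By Lemma \ref{sweep} we can solve $\Phi(b)=[C]$ in $H(Q)$. By \eqref{key}, \emph{every} solution $b\in H(G)$ satisfies
\begin{equation}\label{formula}
[M]^\vir\ =\ \rho_*\big(\sigma\,\delta(\Lambda-T)\,b\big).
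\end{equation}

\begin{Prop}\label{indep}
The class $[M]^\vir$ is independent of the normal form.
\end{Prop}

\begin{proof}
Given normal forms $E_1^\bullet$ and $E_2^\bullet$, we identify the ingredients of \eqref{formula} for the two. Choose $f_i\colon A\to E_i^\bullet$ as in Lemma \ref{roof}. The kernel $K_i^\bullet$ of $f_i$ is an acyclic complex of bundles, so locally
\begin{equation}\label{split}
A\ \cong\ E_i^\bullet\oplus K_i^\bullet.
\end{equation}
Hence $Z_A\to Z_{E_i^\bullet}$ is a torsor under $K_i^{-1}$. The preimage of $C_i$ is $C_A$. The preimage $Q_A$ of $Q_i$ consists of the cocycles whose class in $V_x$ is isotropic. Neither depends on $i$.

Taking preimages in $Z_A$ also maps $G_i$ to the Grassmannian bundle of $A^0$. In terms of \eqref{split} this is $\Lambda\mapsto\Lambda\oplus dK_i^{-1}$, so it is a closed embedding. Its image consists of the subspaces between $\im d_x$ and $\ker d_x$ which project to maximal isotropics in $V_x$. As the $G_i$ are reduced, this identifies $G_1$ with $G_2$ over $M$. The signs $\sigma$ agree by Lemma \ref{sign}.

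The tautological bundle $\Lambda_A$ is an extension of $\Lambda_i$ by $K_i^{-1}$, and $A^{-1}$ is an extension of $T_i$ by $K_i^{-1}$. So $\Lambda_i-T_i=\Lambda_A-A^{-1}$ in $K^0$, independently of $i$.

Finally $\Lambda_A=\Lambda_i\times_{Q_i}Q_A$. By flat base change, the isomorphism $f_i^*\colon H(Q_i)\to H(Q_A)$ takes $\Phi_i(b)$ to the class $\Phi_A(b)$ swept out by $\Lambda_A$. It also takes $[C_i]$ to $[C_A]$. Thus the two equations $\Phi_i(b)=[C_i]$ have the same solutions.
\end{proof}

\subsection*{Deformation invariance}
Let $\cX\to B$ be a smooth projective family of 4-folds over a smooth connected curve, with a trivialisation $\Omega$ of $K_{\cX/B}$. Fix a flat family $c$ of rational cohomology classes on the fibres, and let $\cM\to B$ be the relative moduli space of stable sheaves with Chern character $c$. It has a relative obstruction theory $\phi\colon\EE\to\LL_{\cM/B}$ of the same form as before, restricting to that of each fibre \cite{HT}. We fix an orientation on $\cM$ and give the fibres the induced ones.

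Choose a normal form over $\cM$, and an embedding $\cM\subset P$ with $P$ smooth over $B$. Define $C,\,N,\,D$ as before, using the relative intrinsic normal cone $[N/T_{P/B}]$ of \cite[Section 7]{BF}. The proof of Proposition \ref{iso} still produces $u$, but it no longer produces $v$, and duality alone does not give isotropy \cite[Remark 5.2]{BKP}. We use Chern-Weil theory instead.

\begin{Prop}\label{reliso}
The relative cone $C$ is supported on $Q$.
\end{Prop}

\begin{proof}
Take $\gamma$, $S$ and $u$ as in \eqref{u}. We must show that $u(0)$ is isotropic. Pull $\cX$ back along $\gamma$ to the $t$-disc, with central fibre $X$. Let $i\colon X_S\to\cX$ be the divisor $t^k=0$. The map $S\to\cM$ gives an $S$-flat sheaf $F$ on $X_S$.

A flat class over $B$ which has type $(2,2)$ on one fibre has type $(2,2)$ on all, by Deligne \cite[4.1.1, 4.1.2]{De}. Applied to the degree 4 part of $c$ this gives
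\begin{equation}\label{period}
\int_{\cX_t}\ch_2(F|_X)\cup[\Omega]\ =\ 0\quad\text{for all }t.
\end{equation}
We will show that, up to a nonzero constant, the coefficient of $t^{2k}$ on the left is $q(u(0),u(0))$.

Trivialise $\cX$ smoothly and take Taylor series in $t$, setting $\overline t=0$. Relative forms become sections of $\cA:=\cA_X^\bullet[\![t]\!]$, where $\cA_X^\bullet$ is the smooth de Rham complex of $X$. The varying complex structure splits $\cA$ into types $\cA^{p,q}$. By the Dolbeault lemma and induction on $k$, the complex $\cA^{0,\bullet}/t^k$ resolves $\cO_{X_S}$.

Choose a finite locally free resolution $(F^\bullet,d_F)$ of $F$. Let $W$ be the graded smooth bundle underlying $F^\bullet|_X$, choose a connection $\nabla_0$ on each of its terms, and put $\cW:=\cA^{0,\bullet}(W)$. A partition of unity identifies the Dolbeault complex of $F^\bullet$ with $\cW/t^k$. Its differential $\overline\partial+d_F$ then lifts to an operator on $\cW$,
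$$
\Delta\,=\,\nabla_0^{0,1}+\alpha,\qquad \alpha\in\cA^{0,\bullet}(\End W)\text{ of total degree }1.
$$
As $\Delta^2$ vanishes modulo $t^k$, we have $\Delta^2=t^k\kappa$ with $\kappa\in\cA^{0,\bullet}(\End W)$.

We claim that $\kappa$ represents $\pm[u]\in\Ext^2_{X_S}(F,F)$. By \eqref{u}, $[u]$ is the product of the Atiyah class of $F$ with the Kodaira-Spencer class of $X_S\subset\{t^{2k}=0\}$. By \cite[Sections 2.5, 2.6, 3.1]{HT}, this product is the connecting map of the triangle $F[1]\to Li^*i_*F\to F$. Now, as in \cite{Ei}, form the complex
$$
\cW\oplus\cW[1]\quad\text{with differential}\quad\begin{pmatrix}\Delta&t^k\\-\kappa&-\Delta\end{pmatrix}.
$$
It has no $t$-torsion, and its projection to $\cW/t^k\simeq i_*F$ has acyclic kernel. So its reduction modulo $t^k$ computes $Li^*i_*F$. This reduction is an extension of $\cW/t^k$ by $\cW/t^k[1]$ with connecting map $-\kappa$, proving the claim.

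Finally consider the superconnections $\nabla_s:=\nabla_0+s\alpha$ \cite{Qui}. The identity
$$
\tfrac d{ds}\str\big(\nabla_s^4\big)\ =\ 2\,d\str\big(\alpha\nabla_s^2\big)
$$
shows that $\str(\nabla_1^4)$ is cohomologous to $\str(\nabla_0^4)$, which represents $-8\pi^2\ch_2(F|_X)$. The form $\Omega$ is closed and annihilates the differential ideal $\cA^{\ge1,\bullet}$. Modulo this ideal $\nabla_1$ is $\Delta$. So \eqref{period} gives
$$
0\ =\ \int_X\str\big(\nabla_1^4\big)\wedge\Omega\ =\ t^{2k}\int_X\str(\kappa^2)\wedge\Omega\quad\text{in }\C[\![t]\!].
$$
Divide by $t^{2k}$ and set $t=0$. Up to a nonzero constant the result is the Serre pairing of $[u(0)]$ with itself.
\end{proof}

Definition \ref{vdef} therefore gives a class $[\cM]^\vir\in H(\cM)$ satisfying \eqref{formula}.

\begin{Thm}\label{defo}
For any point $\iota\colon\{0\}\hookrightarrow B$ we have $\iota^![\cM]^\vir=[\cM_0]^\vir$.
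\end{Thm}

\begin{proof}
Let $C_0,\,N_0,\,D_0$ be the spaces attached to $\cM_0\subset P_0$ and the restricted normal form. They are closed subschemes of the fibres of $C,\,N,\,D$ over $0\in B$. We recall the standard proof that $\iota^![C]=[C_0]$; cf. \cite[Proposition 7.2]{BF} and \cite{Kr1}.

Let $\lambda^!$ be the Gysin map of the principal divisor $\lambda=0$. The classes $\iota^![D]$ and $[D_0]$ agree where $\lambda\ne0$. Their difference is thus supported on $\lambda=0$, and so is killed by $\lambda^!$. Therefore
$$
\iota^![N]\ =\ \iota^!\lambda^![D]\ =\ \lambda^!\iota^![D]\ =\ \lambda^![D_0]\ =\ [N_0].
$$
Passing through the affine bundles \eqref{torsors} gives $\iota^![C]=[C_0]$.

Now write $[C]=\Phi(b)$. Then $[C_0]=\Phi(\iota^!b)$, so two applications of \eqref{formula} give
\[
[\cM_0]^\vir\ =\ \rho_*\big(\sigma\,\delta(\Lambda-T)\,\iota^!b\big)\ =\ \iota^![\cM]^\vir.\qedhere
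\]
\end{proof}

\subsection{Generalisations}
Sheaves entered only through the data listed in Section \ref{obs} and through Proposition \ref{reliso}. So the construction, its independence of choices and Theorem \ref{RR} below hold for any quasi-projective scheme with an oriented obstruction theory of this symmetric form. This covers oriented quasi-projective $(-2)$-shifted symplectic schemes, and does not use that the symplectic form is closed. Theorem \ref{defo} holds for any family of such data whose relative cone has isotropic support.

\section{Virtual Riemann-Roch}
We now distinguish the two theories again, and use rational coefficients. The map $\tau\colon K_0\to A_*$ commutes with proper pushforward and with specialisation to the normal cone. For $V\in K^0$ and smooth maps $f$ it satisfies
$$
\tau(V\cdot\beta)\,=\,\ch(V)\cap\tau(\beta),\qquad\tau(f^*\beta)\,=\,\td(T_f)\cap f^*\tau(\beta);
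$$
see \cite[Theorem 18.2, Example 18.3.8]{F}.

\begin{Thm}\label{RR}
We have $\tau_M\big(\Ohat\big)=\sqrt\td\big(T^\vir_M\big)\cap[M]^\vir$.
\end{Thm}

\begin{proof}
Specialising $\tau[\cO_P]=\td(T_P)\cap[P]$ gives $\tau[\cO_N]=\td(T_P)\cap[N]$. Through the affine bundles \eqref{torsors} this becomes $\tau[\cO_C]=\td(T)\cap[C]$, as in \cite[Proposition 3.1]{FG}.

By Lemma \ref{sweep} write $[\cO_C]=\Phi(\beta)$ with $\beta\in K_0(G)_\Q$. Applying $\tau$ gives
$$
\td(T)\cap[C]\ =\ \Phi\big(\td(\Lambda)\cap\tau(\beta)\big).
$$
Set $U:=T-\Lambda\in K^0(G)$. Then $b:=\td(U)^{-1}\cap\tau(\beta)$ solves $\Phi(b)=[C]$ in Chow groups. The two readings of \eqref{formula} are therefore
$$
[M]^\vir\,=\,\rho_*(\sigma b),\qquad\Ohat\,=\,\rho_*\big(\sigma\sqrt{\det U^*}\cdot\beta\big).
$$
Since $\rho^*E=\Lambda+\Lambda^*$ we have $\rho^*T^\vir_M=U+U^*$. Also $\td(U^*)=e^{-c_1(U)}\td(U)$, so $\rho^*\sqrt\td(T^\vir_M)=e^{-c_1(U)/2}\,\td(U)$. By the projection formula,
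\[
\tau_M\big(\Ohat\big)\,=\,\rho_*\big(e^{-c_1(U)/2}\,\td(U)\cap\sigma b\big)\,=\,\sqrt\td\big(T^\vir_M\big)\cap[M]^\vir.\qedhere
\]
\end{proof}

When $M$ is projective, pushing forward to a point gives the formula for $\chi\big(\Ohat\big)$. This completes the proof of the theorem stated in the Introduction.

\end{document}
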